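\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FC}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\sse}{\subseteq}
\newcommand{\lr}{\longrightarrow}
\newcommand{\st}{\mathrm{st}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Casals and Etnyre that, for $n\geq2$, the unit cotangent bundle of $S^n$ has two isocontact embeddings in the standard contact $(2n+1)$-sphere which are formally contact isotopic but not contact isotopic. The embeddings are distinguished by the sign of a linking number with a circle on the Clifford torus. The proof uses Gromov's holomorphic disks on a product torus and the classical existence theorem for isotropic embeddings.
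\end{abstract}

\title[Isocontact embeddings and the Clifford torus]{Non-simplicity of isocontact embeddings\\ via the Clifford torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

A transverse knot in the standard contact 3-sphere is not determined by its knot type and self-linking number \cite{BM,EH}. In higher dimensions, the corresponding question is whether formally contact isotopic isocontact embeddings must be contact isotopic. They must in codimension at least four, by Gromov's $h$-principle \cite[Theorem 12.3.1]{EM}. In codimension two every formal class has a genuine representative \cite{CPP,HH}, but R.~Casals and J.~Etnyre discovered that it can have more than one. This article gives a short proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{CE}}]\label{thm:main}
Let $n\geq2$ and let $Y$ be the unit cotangent bundle of $S^n$, with its standard contact structure. There exist formally contact isotopic isocontact embeddings
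$$i_0,i_1:Y\lr(S^{2n+1},\xi_\st)$$
which are not contact isotopic. In fact, no contact isotopy carries $i_1(Y)$ onto $i_0(Y)$.
\end{thm}

The proof in \cite{CE} derives surgery diagrams for the double branched covers along the two embeddings. It then separates the covers using flexible Weinstein fillings and symplectic homology. Z.~Zhou \cite{Zhou} developed this approach to obtain infinitely many embeddings in one formal class for $n\geq3$. L.~C\^ot\'e and F.-S.~Fauteux-Chapleau \cite{CFC} distinguish contact submanifolds by a deformation of contact homology. R.~Avdek \cite{Avdek} proves non-simplicity in great generality, by means of a stabilization operation, fiber sum cobordisms and the overtwistedness criteria of \cite{CMP}. He also announces a shorter argument for the contact unknot, in which a branched cover is shown to be overtwisted.

The argument below needs no branched covers, surgery diagrams, Floer-type homology or overtwistedness. Beyond elementary contact and differential topology it quotes two classical results, Theorems \ref{thm:isotropic} and \ref{thm:disk}, neither of which concerns contact submanifolds.

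There are three steps. First, the link of a homogeneous polynomial cannot link a certain circle on the Clifford torus negatively, even after a contact isotopy, if it is disjoint from the torus. This is the argument principle on a holomorphic disk. Second, an explicit equation defines a submanifold $Z$ which does link that circle negatively, and a contact flow pushes the standard contact unknot towards the union of $Z$ and finitely many isotropic cells. Third, we re-embed the cells so that they miss the torus. This re-embeds a neighborhood of the unknot without changing its formal class, and the neighborhood contains a copy of $Y$.

The same argument applies in every degree:

\begin{thm}\label{thm:fermat}
Let $n\geq2$ and $k\geq1$, and let $B_k\sse(S^{2n+1},\xi_\st)$ be the link of $z_0^k+\dots+z_n^k$. The inclusion of $B_k$ is formally contact isotopic to an isocontact embedding whose image is not contact isotopic to $B_k$. The $B_k$ lie in pairwise distinct smooth isotopy classes.
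\end{thm}

Thus there are infinitely many non-simple classes, which is \cite[Theorem 1.4]{CE}. The statement of Theorem \ref{thm:fermat}, including the case $k=1$ of the unknot, also follows from \cite{Avdek}. Only the proof is offered as new.

\begin{remark}
Several ideas are borrowed. The submanifold $Z$ was suggested by A.~Mori's smoothly unknotted overtwisted $S^3\sse S^5$ \cite{Mori}, and by the deformation of a contact form which inverts the monodromy of an open book \cite{LMN}. Moving isotropic cells one at a time is the method of \cite{El}. Related handle and characteristic foliation arguments for contact submanifolds appear in \cite{Avdek,CPP,HH,Lazarev}. Indeed, Sections \ref{sec:skeleton} and \ref{sec:reembed} amount to a direct proof of one instance of the existence $h$-principle of \cite{CPP}, which we do not use. Disk counts are applied to the linking of Lagrangian tori in \cite{Cote}.\hfill$\Box$
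\end{remark}

{\bf Organization.} Section \ref{sec:background} fixes notation, states the two quoted theorems and deduces the linking obstruction. Section \ref{sec:skeleton} constructs $Z$ and the isotropic cells, and Section \ref{sec:reembed} re-embeds the cells. Theorems \ref{thm:main} and \ref{thm:fermat} are proven in Section \ref{sec:mainproof}.

\section{Preliminaries}\label{sec:background}

Throughout, $n\geq2$ and $N=n+1$. Contact structures are cooriented, and contact maps preserve coorientations.

\subsection{The standard sphere}\label{ssec:sphere}

Let $S\sse\C^{n+1}$ be the sphere of radius $\sqrt N$, with complex coordinates $(x,y)=(x,y_1,\dots,y_n)$. All zero sets are taken in $S$. Writing a point as $a+ib$ with $a,b\in\R^{n+1}$, the standard contact form is $\alpha=\frac12(\langle a,db\rangle-\langle b,da\rangle)$. Its kernel is $\xi=TS\cap iTS$ and its Reeb field is denoted by $R$. For a real function $H$, let $\nabla^\xi H$ be the orthogonal projection of the gradient to $\xi$. The contact vector field of $H$ is
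\begin{equation}\label{eq:ham}
X_H=HR+i\nabla^\xi H,\qquad \mathcal{L}_{X_H}\alpha=dH(R)\,\alpha.
\end{equation}

Suppose that $g$ is holomorphic and $dg|_\xi\neq0$ along $\{g=0\}$. Then $\{g=0\}$ is a contact submanifold, because $\ker dg|_\xi$ is a complex hyperplane of $\xi$. A smooth family of such submanifolds is induced by an ambient contact isotopy, by Gray stability and \cite[Theorem 2.6.12]{Geiges}. The next lemma shows that this applies to weighted homogeneous polynomials.

\begin{lemma}\label{lem:euler}
Let $g$ be a weighted homogeneous polynomial, with positive weights and no critical point on $S$. At any point of $S$ where $dg|_\xi=0$, we have $g\neq0$, and $dg(R)$ is a positive multiple of $ig$.
\end{lemma}

\begin{proof}
The suitably normalized generator $W$ of the weighted rotation is tangent to $S$ and satisfies $\alpha(W)>0$ and $dg(W)=ig$. At the given point this reads $\alpha(W)\,dg(R)=ig$. Finally $dg(R)\neq0$ there, since $\xi$ and $R$ span $\C^{n+1}$ over $\C$.
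\end{proof}

We will use the standard contact unknot $U$, the Clifford torus $L$, and the set $P\supseteq L$ given by
$$U=\{x=0\},\qquad L=\{|x|=|y_1|=\dots=|y_n|=1\},\qquad P=\{|y_1|,\dots,|y_n|\leq1\}\sse S.$$
On $P$ we have $|x|\geq1$, and $(\arg x,y)$ identifies $P$ with the product of a circle and a polydisk. Let $\beta$ be the loop $\beta(\theta)=(e^{i\theta},1,\dots,1)$ in $L$. If a complex-valued function $g$ has no zero on a loop $\gamma$, then $\wind(g,\gamma)$ denotes the winding number of $g\circ\gamma$ about $0$.

\subsection{Formal isotopies}\label{ssec:formal}

An injective linear map into $T_pS$ is \emph{isotropic} if its image is an isotropic subspace of $\xi_p$. If its domain is a tangent space of a contact manifold, it is \emph{contact} if it pulls back $\xi_p$, with its coorientation and conformal symplectic structure, to the contact hyperplane.

\begin{definition}[\cite{EM}]
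A formal isotropic, respectively isocontact, embedding of $E$ in $S$ consists of an embedding $e:E\lr S$ and a smooth homotopy of bundle monomorphisms $F_s:TE\lr TS$ covering $e$, such that $F_0=de$ and $F_1$ is isotropic, respectively contact. It is \emph{genuine} at the points where $F_s=de$ for all $s\in[0,1]$. A \emph{formal isotopy} is a path of such pairs.\hfill$\Box$
\end{definition}

Let $\FC$ be the set of formal isocontact embeddings $(\phi,F_s)$ of $S$ in itself which are formally isotopic to the identity. We often omit $F_s$ from the notation. The set $\FC$ is closed under composition and contains the end of every contact isotopy. If $\phi\in\FC$ is genuine near the image of an isocontact embedding $i_0$, then $\phi\circ i_0$ is an isocontact embedding formally isotopic to $i_0$.

To deform an element of $\FC$, it is enough to give one of the following:
\begin{itemize}
\item[-] an isotopy of $\phi$, possibly with a compatible deformation of $F_s$ along a submanifold;
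\item[-] a compactly supported formal isotopy of its restriction to an isotropic submanifold.
\end{itemize}
The remaining data come from the isotopy extension theorem and the homotopy lifting property, since restricting (contact) isomorphisms to an (isotropic) subspace is a fiber bundle projection. If the given deformation takes place away from a compact set and its image, then so does the extension.

The first quoted result is the relative existence $h$-principle for isotropic embeddings.

\begin{thm}[Gromov, Eliashberg]\label{thm:isotropic}
Let $M\sse S$ be open and let $E$ be an open disk of dimension at most $n$, where $n\geq2$. A proper formal isotropic embedding of $E$ in $M$ which is genuine outside a compact set is formally isotopic in $M$, with compact support, to a genuine isotropic embedding.
\end{thm}

The case $\dim E<n$ is due to Gromov \cite{Gr86,EM}, and the case $\dim E=n$ goes back to \cite{El}. Both are proven in \cite[Chapter 7]{CiE}. For the Legendrian case and its relative form see also \cite[Corollary 5.1]{Murphy} and \cite[Theorem 2.8]{CM}. No uniqueness statement for Legendrian embeddings is needed.

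\subsection{Holomorphic disks and linking}

The torus $L$ is a product of unit circles, and hence Lagrangian in $\C^{n+1}$. The second quoted result is the following.

\begin{thm}[\cite{Gr85,EP}]\label{thm:disk}
Let $\Theta$ be a compactly supported Hamiltonian diffeomorphism of $\C^{n+1}$. There is a holomorphic disk in $\C^{n+1}$ whose boundary lies on $\Theta(L)$ and is homotopic in $\Theta(L)$ to $\Theta\circ\beta$.
\end{thm}

We recall the reason; see \cite[Sections 3.1--3.2]{Auroux} and \cite{Cho}. The holomorphic disks on $L$ with boundary in the class of $\beta$ are the disks $\zeta\mapsto(\zeta,y)$. They are regular, and one passes through each point of $L$. Their area is the least positive area of a disk on $L$, so there is no bubbling, and their count through a point is a Hamiltonian isotopy invariant modulo $2$. An empty moduli space on $\Theta(L)$ would be regular and would give the count $0$.

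\begin{lemma}\label{lem:positive}
Let $\varphi_t$, $t\in[0,1]$, be a contact isotopy of $S$, and let $q$ be a homogeneous polynomial with no zero on $\varphi_1(L)$. Then $\wind(q,\varphi_1\circ\beta)\geq0$.
\end{lemma}

\begin{proof}
Lift $\varphi_t$ to a Hamiltonian isotopy of the symplectization $\C^{n+1}\setminus\{0\}$, and cut off the Hamiltonian away from the trace of $L$. The time-one map $\Theta$ sends each $z\in L$ to a positive multiple of $\varphi_1(z)$. By homogeneity, $q$ has no zero on $\Theta(L)$ and $\wind(q,\varphi_1\circ\beta)=\wind(q,\Theta\circ\beta)$. The latter counts the zeros of $q$ on the disk of Theorem \ref{thm:disk}.
\end{proof}

\section{Negative linking and an isotropic skeleton}\label{sec:skeleton}

\subsection{The equations}

Given a holomorphic polynomial $f$, consider the two functions
$$g=f-Nx=h+iv,\qquad G=f+N\bar x=u+iv,$$
which have the same imaginary part $v$. Set
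$$\Sigma=\{v=0\},\qquad Z=\{G=0\}\sse\Sigma,\qquad \eta=\nabla^\xi h.$$
The Cauchy--Riemann equations for $g$ give $\nabla^\xi v=i\eta$. Hence $dv(\eta)=0$ and $X_v=vR-\eta$, and $\eta$ vanishes exactly where $dg|_\xi$ does.

\begin{lemma}\label{lem:f}
The polynomial $f$ can be chosen so that:
\begin{itemize}
\item[(a)] $|f|<N|x|$ on $P$, and consequently $Z\cap P=\emptyset$ and $\wind(G,\beta)=-1$;
\item[(b)] $du(\eta)>0$ along $Z$;
\item[(c)] for all $t\in[0,1]$, the function $g_t=tf-Nx$ has $dg_t|_\xi\neq0$ along its zero set;
\item[(d)] $h\,dv(R)>0$ at every zero of $\eta$ on $\Sigma$;
\item[(e)] $\Sigma$ is a smooth hypersurface, and the vector field $\eta|_\Sigma$ has only nondegenerate zeros.
\end{itemize}
\end{lemma}

\begin{proof}
Start with
$$f=y_1^m+\dots+y_n^m,\qquad m=N^2+1.$$
On $P$ we have $|f|\leq n<N|x|$, which is (a). Items (c) and (d) follow from Lemma \ref{lem:euler}.

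For (b), let $\rho=\sum|y_j|^{2m-2}$ and $Q=\rho-|f|^2/N$. Since $\xi$ is the Hermitian orthogonal complement of the position vector, Euler's identity gives $|\nabla^\xi\re f|^2=m^2Q$. Therefore
$$du(\eta)=|\nabla^\xi\re f|^2-N^2|\nabla^\xi\re x|^2\geq m^2Q-N^2.$$
On $Z$ we have $\rho\geq1$, because $Z$ misses $P$. The equation $|f|=N|x|$ on $Z$ and the Cauchy--Schwarz inequality $|f|^2\leq\rho\,(N-|x|^2)$ then give, respectively,
$$Q\geq1-N|x|^2,\qquad N^2Q\geq N|x|^2.$$
Adding them yields $mQ\geq1$, and so $du(\eta)\geq m-N^2=1$.

By compactness, (a)--(d) persist when a small complex affine function is added to $f$. Affine functions change the value of $X_v=vR-\eta$ at any given point by an arbitrary tangent vector. So, by Sard's theorem, a generic one makes all zeros of $X_v$ nondegenerate. Now $dv\neq0$ along $\Sigma$ by (d), and $\eta|_\Sigma=-X_v|_\Sigma$, which proves (e).
\end{proof}

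\subsection{The flow}

Fix such an $f$. Let $\psi_t$ be the contact flow of the Hamiltonian $uv$, and consider the compact set
$$A=\{v=0,\ uh\leq0\}\sse\Sigma.$$
It contains the zero set of $(1-s)g+sG$ for every $s\in[0,1]$.

\begin{prop}\label{prop:skeleton}
The flow $\psi_t$ fixes $Z$ pointwise. There are compact sets $Z=K_0\sse K_1\sse\dots\sse K_r$ such that each $K_j\setminus K_{j-1}$ is an embedded isotropic open disk, possibly a point, and every neighborhood of $K_r$ contains $\psi_t(A)$ for all large $t$.
\end{prop}

\begin{proof}
On $\Sigma$ we have $X_{uv}=-u\eta$. Thus the flow preserves $\Sigma$ and fixes $Z$, and along its orbits in $\Sigma$
$$\dot u=-u\,du(\eta),\qquad \dot h=-u|\eta|^2.$$
The sign of $u$ is therefore constant on an orbit, and $h$ moves in the direction opposite to that sign. It follows that $\psi_t(A)\sse A$ for $t\geq0$, and that $|h|$ strictly increases along nonconstant orbits in $A$. The compact sets $\psi_t(A)$ are nested, so they eventually lie in any neighborhood of $A_\infty=\bigcap_{t\geq0}\psi_t(A)$. We will show that $A_\infty$ is the required $K_r$.

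\emph{The cells.} Let $p_1,\dots,p_r$ be the zeros of $\eta$ in $A$, ordered so that $|h(p_1)|\geq\dots\geq|h(p_r)|$. By (b) and (d), $uh<0$ at $p_j$, so $A$ is a neighborhood of $p_j$ in $\Sigma$. Since $T_{p_j}\Sigma=\xi_{p_j}$, the point $p_j$ is critical for $h|_\Sigma$. The identity $dh(\eta)=|\eta|^2$ and (e) give
$$\operatorname{Hess}_{p_j}(h|_\Sigma)(w,D\eta\,w)=|D\eta\,w|^2>0\qquad\text{for }w\neq0.$$
Thus the linearized flow has no periodic orbit, and $p_j$ is hyperbolic. Its unstable manifold $E_j$ for $\psi_t|_\Sigma$ is an injectively immersed open disk contained in $A_\infty\setminus Z$.

Conversely, let $z\in A_\infty\setminus Z$. The backward orbit of $z$ stays in $A$. It does not accumulate on $Z$, because by (b) the function $|u|$ decreases in forward time near $Z$. As $h$ is monotone along the orbit, the backward limit set consists of zeros of $\eta$. Being connected, it is a single point $p_j$. Hence
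$$A_\infty=Z\sqcup E_1\sqcup\dots\sqcup E_r.$$

\emph{Their closures.} Outside any small disk about $p_j$ in $E_j$ we have $|h|\geq|h(p_j)|+\delta$ for some $\delta>0$, since this holds on the boundary of the disk and $|h|$ increases along orbits. So $E_j$ is embedded near $p_j$, and hence everywhere by the flow. Moreover, any other zero $p_l$ in $\overline{E_j}$ has $|h(p_l)|>|h(p_j)|$, and thus $l<j$. If the closed invariant set $\overline{E_j}$ meets $E_l$, then it contains $p_l$. Therefore $K_j=Z\cup E_1\cup\dots\cup E_j$ is compact.

\emph{Isotropy.} By \eqref{eq:ham}, at points of $\Sigma$ we have $\mathcal{L}_{X_{uv}}\alpha=\kappa\alpha$ with $\kappa=u\,dv(R)$. Since $uh<0$ at $p_j$, item (d) gives $\kappa(p_j)<0$. For $w\in T_zE_j$ and $t>0$,
$$\alpha(w)=\exp\Big(\int_{-t}^0\kappa(\psi_\tau(z))\,d\tau\Big)\,\alpha(d\psi_{-t}(w)).$$
Both factors tend to $0$ as $t\to\infty$, so $\alpha(w)=0$.
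\end{proof}

\section{Re-embedding a neighborhood of the unknot}\label{sec:reembed}

The set $Z$ misses $P$, but the cells $E_j$ may cross it. They can be moved off $P$ one at a time, because $P$ is only a thickened circle.

\begin{lemma}\label{lem:cell}
Let $K\sse K'$ be compact subsets of $S$ such that $E=K'\setminus K$ is an embedded isotropic open disk. Suppose that $\phi\in\FC$ is genuine near $K$ and $\phi(K)\cap P=\emptyset$. After a deformation in $\FC$ which is constant near $K$, the element $\phi$ is genuine near $K'$ and $\phi(K')\cap P=\emptyset$.
\end{lemma}

\begin{proof}
We make four deformations. Each is constant near $K$ and is extended to a path in $\FC$ as in Subsection \ref{ssec:formal}. The result is always renamed $(\phi,F_s)$.

\emph{1. Move $\phi(E)$ off $P$.} Choose $\delta>0$ so small that $P'=\{|y_1|,\dots,|y_n|\leq1+\delta\}$ misses $\phi(K)$ and $U$. Then $\phi(E)\cap P'$ is compact. Since $\dim E+1\leq n+1<2n+1$, a small isotopy supported in $P'$ makes $\phi(E)$ disjoint from the circle $\{y=0\}$. A dilation of the coordinate $y$, cut off near $\partial P'$, then pushes $\phi(E)$ out of $P$.

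\emph{2. Make $\phi|_E$ isotropic.} The restriction of $(\phi,F_s)$ to $E$ is a proper formal isotropic embedding in $S\setminus(P\cup\phi(K))$, genuine outside a compact set. By Theorem \ref{thm:isotropic} we can arrange that $F_s=d\phi$ on $TE$ for all $s$, with $\phi(E)$ still disjoint from $P$. The map $\phi|_E$ will not change again.

\emph{3. Correct the normal derivative.} The automorphisms $a_t=(d\phi)^{-1}F_t$ of $TS|_E$ are the identity for $t=0$, on $TE$, and near $K$. So $\dot a_ta_t^{-1}$ is the linearization along $E$ of a time-dependent vector field which vanishes on $E$ and near $K$. Its flow $\chi_t$ satisfies $d(\phi\circ\chi_t)=F_t$ along $E$. Deform $\phi$ through the maps $\phi\circ\chi_t$, using the homotopies $s\mapsto F_{t+s(1-t)}$ along $E$. At $t=1$ the result is genuine at all points of $E$.

\emph{4. Make $\phi$ contact near $E$.} At points of $E$ and near $K$, the forms $\alpha_t=(1-t)\alpha+t\phi^*\alpha$ all define $\xi$ with its conformal symplectic structure. Hence they are contact forms near $K'$, and the vector field in the proof of Gray stability vanishes on $E$ and near $K$. Cutting it off gives an isotopy $\chi'_t$, fixed on $E$ and near $K$, with $\ker(\chi_t'^*\alpha_t)=\xi$ near $K'$. The differential of $\phi\circ\chi'_t$ is contact along $E$ for every $t$, so we may deform through these maps while staying genuine at the points of $E$. At the end $\phi$ is contact near $K'$, and $(d\phi)^{-1}F_s$ is the identity on $E$ and near $K$. Near $K'$ it therefore has a small logarithm. Scaling this logarithm to zero with a cutoff function keeps $F_0=d\phi$ and $F_1$ contact, and makes $\phi$ genuine near $K'$.
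\end{proof}

\begin{prop}\label{prop:flip}
There is an element $\Phi\in\FC$, genuine near $U$, such that $\Phi(U)\cap P=\emptyset$ and
$$\wind(x,\Phi^{-1}\circ\beta)=-1.$$
\end{prop}

\begin{proof}
Start from the identity and apply Lemma \ref{lem:cell} successively to the sets $Z=K_0\sse\dots\sse K_r$ of Proposition \ref{prop:skeleton}. This gives $\phi\in\FC$, genuine near $K_r$, with $\phi(K_r)\cap P=\emptyset$. For large $\tau$, the element $\Psi=\phi\circ\psi_\tau\in\FC$ is then genuine near $A$ and satisfies $\Psi(A)\cap P=\emptyset$. It is isotopic to the identity through diffeomorphisms fixing $Z$ pointwise.

By Lemma \ref{lem:f}(c), there is a contact isotopy $\sigma_t$ with $\sigma_t(U)=\{g_t=0\}$. Since $\sigma_1(U)=\{g=0\}\sse A$, the element $\Phi=\Psi\circ\sigma_1$ is genuine near $U$ and $\Phi(U)\cap P=\emptyset$. The loop $\gamma=\Psi^{-1}\circ\beta$ misses $A$, and
$$\wind(x,\Phi^{-1}\circ\beta)=\wind(g,\gamma)=\wind(G,\gamma)=\wind(G,\beta)=-1.$$
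The first equality comes from the homotopy $g_t\circ\sigma_t\circ\Phi^{-1}\circ\beta$ of loops in $\C\setminus\{0\}$. The second holds because $(1-s)g+sG$ has no zero outside $A$. The third holds because $\gamma$ and $\beta$ are homotopic in $S\setminus Z$. The last is Lemma \ref{lem:f}(a).
\end{proof}

\section{Non-isotopic isocontact embeddings}\label{sec:mainproof}

Fix $k\geq1$; only $k=2$ is needed for Theorem \ref{thm:main}. For $\e>0$, set
$$q=x^k+\e\,(y_1^k+\dots+y_n^k),\qquad B=\{q=0\}.$$
By Lemma \ref{lem:euler}, varying $\e$ shows that $B$ is a contact submanifold contact isotopic to $B_k$. As $\e\to0$, it enters every neighborhood of $U$, and $q\to x^k$ uniformly on $S$. Take $\Phi$ from Proposition \ref{prop:flip}, and fix $\e$ so small that $\Phi$ is genuine near $B$ and
\begin{equation}\label{eq:negative}
\Phi(B)\cap L=\emptyset,\qquad \wind(q,\Phi^{-1}\circ\beta)=-k.
\end{equation}
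Let $i_0:B\lr S$ be the inclusion and let $i_1=\Phi\circ i_0$.

\begin{prop}\label{prop:distinct}
The maps $i_0$ and $i_1$ are formally contact isotopic isocontact embeddings, and no contact isotopy carries $i_1(B)$ onto $i_0(B)$.
\end{prop}

\begin{proof}
The first claim holds because $\Phi\in\FC$ is genuine near $B$.

Suppose that $\varphi_t$ is a contact isotopy with $\varphi_1(\Phi(B))=B$. Then $\varphi_1\circ\Phi$ is a diffeomorphism of the pair $(S,B)$ which is contact near $B$. It preserves the contact orientations of $S$ and $B$, and hence the linking numbers of loops with $B$. Since $B$ is connected \cite[Theorem 5.2]{Milnor} and $q$ vanishes transversally along it, this linking number is $\wind(q,\cdot)$ up to a fixed sign. By \eqref{eq:negative}, the polynomial $q$ has no zero on $\varphi_1(L)$, and
$$\wind(q,\varphi_1\circ\beta)=\wind(q,\Phi^{-1}\circ\beta)=-k<0.$$
This contradicts Lemma \ref{lem:positive}.
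\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $k=2$. The link $B_2$ consists of the points $a+ib$ with $|a|^2=|b|^2=N/2$ and $\langle a,b\rangle=0$, and on it $\alpha=-\langle b,da\rangle$. Thus $B_2$, and hence $B$, is contactomorphic to $Y$. An isotopy of isocontact embeddings of $Y$ extends to a contact isotopy of $S$ \cite[Theorem 2.6.12]{Geiges}, so Proposition \ref{prop:distinct} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fermat}]
The first assertion is Proposition \ref{prop:distinct}, since $B$ is contact isotopic to $B_k$. The infinite cyclic cover of $S\setminus B_k$ is homotopy equivalent to the Milnor fiber, which is a wedge of $(k-1)^{n+1}$ spheres of dimension $n$ \cite{Milnor}. So the smooth isotopy class of $B_k$ determines $k$.
\end{proof}

\end{document}
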